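\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{convention}[lemma]{Convention}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bbeta}{\bm{\beta}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\lw}{\mathrm{down}}
\DeclareMathOperator{\Borel}{Borel}
\DeclareMathOperator{\bs}{BorelSort}

\begin{document}

\title[Multi-Rees algebras of principal $L$-Borel ideals]{A short proof of the Koszul property for multi-Rees algebras of principal $L$-Borel ideals}
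\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
DiPasquale and Jabbar Nezhad proved that the multi-Rees algebra of an $\mathsf{L}$-free collection of principal $L$-Borel ideals is defined by a lexicographic Gr\"obner basis of quadrics with squarefree lead terms. We give a short proof of this theorem, with the same quadrics and the same monomial order. We write two monomials with the same image as tableaux of exponents and compare them column by column. The first discrepancy exhibits a quadric that reduces one of the two. The argument needs no sorting algorithm, no induction, and no separate treatment of a single ideal. The same exchange also recovers the description of the standard monomials by the Borel sort.
\end{abstract}

\maketitle

\section{Introduction}

Let $R=\K[x_1,\ldots,x_n]$ be a polynomial ring over a field. A collection $\calI=\{I_1,\ldots,I_r\}$ of ideals of $R$ has a multi-Rees algebra
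\[
R[\calI\bt]=R[I_1t_1,\ldots,I_rt_r]\subset R[t_1,\ldots,t_r],
\]
whose graded pieces are the products of powers of the $I_i$. For monomial ideals this is a toric ring, and much can be read from a good Gr\"obner basis of its defining ideal. If the basis is quadratic then the algebra is Koszul. If its lead terms are squarefree then the algebra is normal and Cohen-Macaulay.

De Negri~\cite{DN99} found such a basis for the toric ring of one principal Borel ideal, using Sturmfels' sorting~\cite[Chapter~14]{S96}. Schweig~\cite{Schweig11} treated the larger class of lattice path polymatroids. Sosa~\cite{Sosa14} handled certain collections of principal Borel ideals, and Bruns and Conca~\cite{BC17} expected a quadratic Gr\"obner basis for the multi-fiber ring of every such collection. DiPasquale and Jabbar Nezhad~\cite{DJ20} confirmed this in greater generality. They allow the Borel moves for $I_i$ to be confined to a subset $L_i$ of the variables, provided the incidence matrix of these subsets is \emph{$\mathsf{L}$-free}. Their main result, \cite[Theorem~4]{DJ20}, says that the natural quadrics then form a lexicographic Gr\"obner basis, and it identifies the standard monomial in each fiber. It extends the theorem of Ohsugi and Hibi on chordal bipartite graphs~\cite{OH99}.

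In this paper we give a simpler proof of that result. The Gr\"obner basis statement is Theorem~\ref{thm:GB}, and the identification of the standard monomials is Theorem~\ref{thm:Sink}.

The proof in~\cite{DJ20} begins by constructing the standard monomial. This calls for lemmas on least divisors and on factorizations in principal Borel sets, a recursive algorithm with a proof of its correctness, an induction through products of fiber graphs for a single ideal, and a second induction on the number of ideals. We show directly that a fiber cannot contain two irreducible monomials, without knowing in advance what the irreducible one looks like. There are two ingredients: one exchange (Lemma~\ref{lem:Exchange}), and a rule for finding it by reading two tableaux \emph{by columns}, although the monomial order reads them by rows. The algorithm of~\cite{DJ20} appears only afterwards, in order to check that it outputs the monomial already known to be unique.

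Several of our tools come from earlier work. Arguing one fiber at a time goes back to~\cite{Blasiak08,Schweig11,DFMSS19}. The quadrics, the monomial order, and the use of $\mathsf{L}$-freeness to pair a reverse Borel move on one factor with a Borel move on a later factor are taken from~\cite{DJ20}. Showing that one of two monomials in a fiber must be reducible is a standard strategy. The closest instance is due to Jabbar Nezhad~\cite{JN23}, who applies it to powers of ideals generated by variables, using the single-ideal theorem of~\cite{DJ20} as an input. Schweig's uniqueness argument~\cite{Schweig11} also proceeds one variable at a time, for a single polymatroid and a different order. Other multi-Rees algebras are treated in~\cite{KLS24} and, by means of tableaux, in~\cite{LS25}. What we add is the column comparison in the proof of Theorem~\ref{thm:GB}.

Section~\ref{sec:Toric} recalls the Gr\"obner basis criterion, and Section~\ref{sec:LBorel} gives the one lemma we need about Borel sets. We prove the Gr\"obner basis theorem in Section~\ref{sec:MultiRees} and identify the standard monomials in Section~\ref{sec:Sink}. Section~\ref{sec:Conclusion} contains some remarks and a question. No result of~\cite{DJ20} is used in the proofs. The following example shows the method.

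\begin{example}\label{ex:intro}
Let $I_1=\langle x_2,x_3\rangle$ and $I_2=\langle x_1^2,x_1x_2,x_2^2,x_1x_3,x_2x_3\rangle$, and let the variable $T_{mt_i}$ stand for the generator $mt_i$ of $R[\calI\bt]$. The monomials
\[
U=x_2x_3\,T_{x_3t_1}T_{x_1^2t_2}T_{x_2^2t_2}
\qquad\text{and}\qquad
V=x_1x_2\,T_{x_3t_1}T_{x_1x_2t_2}T_{x_2x_3t_2}
\]
have the same image. Record each $T$-factor as a row, giving the index of its ideal and then its exponents of $x_3,x_2,x_1$. Put the remaining monomial in $\x$ in a last row with index $3$:
\[
U:\ \begin{array}{c|ccc} 1&1&0&0\\ 2&0&0&2\\ 2&\mathbf{0}&2&0\\ 3&\mathbf{1}&1&0\end{array}
\qquad\qquad
V:\ \begin{array}{c|ccc} 1&1&0&0\\ 2&0&1&1\\ 2&\mathbf{1}&1&0\\ 3&\mathbf{0}&1&1\end{array}
\]
Reading down the column of $x_3$, we first see a difference in the third row, where $U$ has the smaller entry. The column sums agree, so $U$ has a surplus further down, here in the fourth row. Moving that $x_3$ up in return for an $x_2$ reduces $U$ by the quadric $x_3T_{x_2^2t_2}-x_2T_{x_2x_3t_2}$.
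\end{example}

\section{Toric maps and sinks}\label{sec:Toric}

Let $\phi$ be a map of polynomial rings over $\K$ that sends variables to monomials. A \emph{fiber} of $\phi$ is a non-empty set consisting of all monomials with a given image. Fix a monomial order on the source and a finite set $\calB\subset\ker\phi$ of differences of two distinct monomials. A monomial is a \emph{sink} if it is not divisible by the lead term of any member of $\calB$. These are exactly the sinks of the directed fiber graphs of~\cite{DJ20}. The following criterion is standard.

\begin{lemma}\label{lem:Criterion}
The least monomial of each fiber is a sink. If no fiber contains two sinks, then $\calB$ is a Gr\"obner basis of $\ker\phi$.
\end{lemma}
\begin{proof}
If a binomial $\pm(A-A')\in\calB$ has lead term $A$ and $A$ divides $U$, then $UA'/A$ is a smaller monomial in the fiber of $U$. This proves the first claim. For the second, the remainder of any $f\in\ker\phi$ on division by $\calB$ is a linear combination of sinks and lies in $\ker\phi$. Distinct sinks have distinct images, so the remainder is zero.
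\end{proof}

\subsection{Multi-Rees algebras}
Put $\x=\{x_1,\ldots,x_n\}$ and $\bt=\{t_1,\ldots,t_r\}$. Suppose each $I_i$ is generated by monomials of one degree. Let $\bT$ consist of a variable $T_{mt_i}$ for each $i$ and each minimal monomial generator $m$ of $I_i$. From now on $\phi$ is the map
\[
\phi:\K[\x,\bT]\to\K[\x,\bt],\qquad \phi(x_j)=x_j,\quad \phi(T_{mt_i})=mt_i.
\]
Its image is $R[\calI\bt]$, and $\phi(\K[\bT])$ is the \emph{multi-fiber ring} $\K[\calI\bt]$. Their defining ideals are $J=\ker\phi$ and $J\cap\K[\bT]$.

\section{Principal $L$-Borel ideals}\label{sec:LBorel}

For a monomial $m\in R$, write $\deg_jm$ for the exponent of $x_j$ in $m$, and put $\sigma_j(m)=\sum_{l\ge j}\deg_lm$.

\begin{definition}
Let $L\subset\x$. An \emph{$L$-Borel move} replaces a monomial $m$ by $\frac{x_h}{x_j}m$, where $x_h,x_j\in L$, $h<j$, and $x_j$ divides $m$. We write $\Borel_L(M)$ for the set of monomials reachable from $M$ by zero or more such moves. The ideal it generates is a \emph{principal $L$-Borel ideal}. When $L=\x$ we drop $L$ from the notation.
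\end{definition}

The next lemma is well known; compare~\cite[Lemma~1.3]{DN99}.

\begin{lemma}\label{lem:Borel}
Let $m,M\in\K[L]$ be monomials of the same degree.
\begin{enumerate}
\item We have $m\in\Borel_L(M)$ if and only if $\sigma_j(m)\le\sigma_j(M)$ for all $j$.
\item If $m\in\Borel_L(M)$, $x_j\in L$, and $\sigma_j(m)<\sigma_j(M)$, then $\frac{x_j}{x_h}m\in\Borel_L(M)$ for some $x_h\in L$ with $h<j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $M=x_{a_1}\cdots x_{a_d}$ and $m=x_{b_1}\cdots x_{b_d}$ with weakly decreasing indices. A move never increases any $\sigma_j$. Conversely, the inequalities in (1) give $\sigma_{b_l}(M)\ge l$, that is, $b_l\le a_l$ for every $l$. So $m$ arises from $M$ by lowering each $a_l$ to $b_l$. For (2), take $l=\sigma_j(M)$, so that $b_l<j\le a_l$. Put $h=b_l$ and lower $a_l$ only as far as $j$.
\end{proof}

\begin{definition}\label{def:Lfree}
Let $I_i=\langle\Borel_{L_i}(M_i)\rangle$ for $i=1,\ldots,r$. The ordered collection $\calI=\{I_1,\ldots,I_r\}$ is \emph{$\mathsf{L}$-free} if, for all $i<i'$ and $h<j$,
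\[
x_h,x_j\in L_i\ \text{ and }\ x_j\in L_{i'}\quad\Longrightarrow\quad x_h\in L_{i'}.
\]
In other words, the incidence matrix with rows $x_1,\ldots,x_n$ and columns $L_1,\ldots,L_r$ avoids the submatrix $\left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]$.
\end{definition}

\begin{remark}\label{rem:Reduction}
In~\cite{DJ20} this condition is imposed on the sets $E_i$ of \emph{essential} variables, those whose exponent is not constant on the generators of $I_i$. A move between two generators involves only essential variables, so $\Borel_{L_i}(M_i)=\Borel_{E_i}(M_i)$. Thus the hypothesis of~\cite{DJ20} is the case $L_i=E_i$ of ours.

As in~\cite{DJ20}, we may and do assume that $M_i\in\K[L_i]$. Indeed, the part $c_i$ of $M_i$ in the variables outside $L_i$ is a common factor of the generators of $I_i$. The maps $\phi$ with and without these factors differ by the injective substitution $t_i\mapsto c_it_i$. So renaming $T_{c_imt_i}$ as $T_{mt_i}$ preserves the fibers and the ideal $J$. It also preserves the order and the quadrics defined next.
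\end{remark}

\section{Koszul multi-Rees algebras}\label{sec:MultiRees}

Throughout this section and the next, $\calI$ is an $\mathsf{L}$-free collection as in Definition~\ref{def:Lfree}.

\begin{convention}\label{conv:Order}
Put $T_{mt_i}\succ T_{m't_{i'}}$ if $i<i'$, or if $i=i'$ and $m$ is greater than $m'$ in the graded reverse lexicographic order. Make every variable of $\bT$ greater than every variable of $\x$. We give $\K[\x,\bT]$ the resulting lexicographic order.
\end{convention}

Let $\calB\subset J$ be the set of non-zero binomials
\begin{align}
&x_jT_{mt_i}-x_hT_{\frac{x_j}{x_h}mt_i} &&\text{(\emph{symmetric type}),}\label{eq:Sym}\\
&T_{mt_i}T_{m't_{i'}}-T_{\frac{x_j}{x_h}mt_i}T_{\frac{x_h}{x_j}m't_{i'}} &&\text{(\emph{fiber type}),}\label{eq:Fib}
\end{align}
where $h<j$, $i\le i'$, and all the $T$-variables shown exist. Up to sign these are the quadrics of~\cite[Section~6]{DJ20}.

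The \emph{rows} of a monomial $U=\nu\,T_{u_1t_{i_1}}\cdots T_{u_Nt_{i_N}}$, where $\nu\in\K[\x]$, are the pairs $(i_1,u_1),\ldots,(i_N,u_N)$ together with one more pair $(i_{N+1},u_{N+1})=(r+1,\nu)$. The first entry of a row is its \emph{type}. For a pair $(i,m)$ and $1\le j\le n$, put
\[
w_j(i,m)=(i,\ \deg_nm,\ \deg_{n-1}m,\ \ldots,\ \deg_jm).
\]
We compare these words in dictionary order, written $<$. Convention~\ref{conv:Order} says exactly that $T_{mt_i}\succ T_{m't_{i'}}$ when $w_1(i,m)<w_1(i',m')$. Since $w_j$ is an initial segment of $w_1$,
\begin{equation}\label{eq:Words}
w_j(i,m)<w_j(i',m')\quad\Longrightarrow\quad T_{mt_i}\succ T_{m't_{i'}}.
\end{equation}
We always list the rows of $U$ so that $w_1$ is weakly increasing. Then each $w_j$ is weakly increasing too. The words $w_1$ of the rows form the \emph{tableau} of $U$, as in Example~\ref{ex:intro}.

\begin{lemma}\label{lem:Exchange}
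Let $(i,m)$ and $(i',m')$ be two rows of a monomial $U$, with $i\le r$. Suppose that $x_j\in L_i$ divides $m'$, and that
\[
\sigma_j(m)<\sigma_j(M_i)\qquad\text{and}\qquad w_j(i,m)<w_j(i',m'/x_j).
\]
Then $U$ is not a sink.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:Borel}(2) there is an $x_h\in L_i$ with $h<j$ such that $a=\frac{x_j}{x_h}m$ is a generator of $I_i$. Put $b=\frac{x_h}{x_j}m'$. The words $w_j$ do not record the exponent of $x_h$, so
\begin{equation}\label{eq:Both}
w_j(i,m)<w_j(i,a)\qquad\text{and}\qquad w_j(i,m)<w_j(i',b).
\end{equation}
In particular $i\le i'$. If $i'=r+1$, then the quadric $x_jT_{mt_i}-x_hT_{at_i}$ has lead term $x_jT_{mt_i}$, which divides $U$.

Suppose $i'\le r$. Since $x_j$ divides $m'$, it lies in $L_{i'}$. Then $x_h\in L_{i'}$, either because $i=i'$ or because $\calI$ is $\mathsf{L}$-free. So $b$ is a generator of $I_{i'}$. By~\eqref{eq:Words} and~\eqref{eq:Both}, both $T_{at_i}$ and $T_{bt_{i'}}$ are smaller than $T_{mt_i}$. Hence $T_{mt_i}T_{m't_{i'}}-T_{at_i}T_{bt_{i'}}$ is a member of $\calB$ whose lead term is its first term, and this term divides $U$.
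\end{proof}

\begin{theorem}\label{thm:GB}
Let $\calI$ be an $\mathsf{L}$-free collection of principal $L$-Borel ideals, and use the order of Convention~\ref{conv:Order}. Each fiber of $\phi$ contains exactly one sink, namely its least monomial. The quadrics of symmetric and fiber type form a Gr\"obner basis of $J$, those of fiber type form a Gr\"obner basis of $J\cap\K[\bT]$, and all their lead terms are squarefree.
\end{theorem}
\begin{proof}
Let $U\ne V$ lie in the same fiber. We show that one of them is not a sink. They have equally many rows of each type, so we may write their rows as $(i_p,u_p)$ and $(i_p,v_p)$ for $1\le p\le N+1$. Moreover $\prod_pu_p=\prod_pv_p$.

Let $j$ be the largest index such that $\deg_ju_p\ne\deg_jv_p$ for some $p$, and take the least such $p$. By symmetry we may assume $\deg_ju_p<\deg_jv_p$. Since the two products agree, there is a $q>p$ with $\deg_ju_q>\deg_jv_q$. Thus $x_j$ divides $u_q$. Also $i_p\le r$ because $p<q$, and $x_j\in L_{i_p}$ because $x_j$ divides $v_p$. Corresponding rows of $U$ and $V$ have equal exponents at all indices above $j$, so
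\[
\sigma_j(u_p)<\sigma_j(v_p)\le\sigma_j(M_{i_p})
\]
and
\[
w_j(i_p,u_p)<w_j(i_p,v_p)\le w_j(i_q,v_q)\le w_j(i_q,u_q/x_j).
\]
By Lemma~\ref{lem:Exchange}, applied to rows $p$ and $q$, the monomial $U$ is not a sink.

Lemma~\ref{lem:Criterion} now gives the claims about sinks and about $J$. No term of a quadric~\eqref{eq:Sym} divides a monomial of $\K[\bT]$. So the same lemma, applied to the restriction of $\phi$ to $\K[\bT]$, gives the claim about $J\cap\K[\bT]$.

Finally, a square can occur only in a quadric $\pm(T_{mt_i}^2-T_{at_i}T_{bt_i})$ with $ab=m^2$ and $a\ne m$. One of $a,b$ is then greater than $m$ in the graded reverse lexicographic order, so the square is not the lead term.
\end{proof}

\begin{corollary}
If a collection $\calI$ of principal $L$-Borel ideals has an $\mathsf{L}$-free ordering, then $R[\calI\bt]$ and $\K[\calI\bt]$ are Koszul, normal, and Cohen-Macaulay. This holds in particular for every collection of principal Borel ideals.
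\end{corollary}
\begin{proof}
By Theorem~\ref{thm:GB}, both defining ideals are homogeneous when every variable has degree one. A homogeneous ideal with a quadratic Gr\"obner basis defines a Koszul algebra~\cite[Section~3.1]{CDR13}. A homogeneous toric ideal with a squarefree initial ideal defines a normal ring~\cite[Proposition~13.15]{S96}, and normal affine semigroup rings are Cohen-Macaulay~\cite{Hochster72}. For principal Borel ideals take $L_1=\cdots=L_r=\x$.
\end{proof}

\section{The sink and the Borel sort}\label{sec:Sink}

It remains to match the sink with the explicit monomial in~\cite[Theorem~4]{DJ20}. We first recall that monomial, from Algorithm~1 and Definition~6.2 of~\cite{DJ20}. A member $P$ of a set $\mathcal{S}$ of monomials in $\K[L]$ is \emph{Borel-least} if $\mathcal{S}\subset\Borel_L(P)$. By Lemma~\ref{lem:Borel}(1) there is at most one such member. We do not assume that the Borel-least elements below exist; this will come out of the proofs.

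\begin{definition}\label{def:BS}
Let $M$ have degree $d$ and let $\mu\in\Borel(M^k)$. The list $\bs(M,\mu)$ of $k$ monomials is defined recursively. If $\mu$ is a power of one variable $x_l$, possibly $\mu=1$, the list consists of $k$ copies of $x_l^d$. Otherwise let $x_s$ be the last variable dividing $\mu$, and write $\deg_s\mu=ek+c$ with $0\le c<k$.
\begin{itemize}
\item For $f=e,e+1$, let $x_s^fM_{(f)}$ be Borel-least among the members of $\Borel(M)$ that lie in $\K[x_1,\ldots,x_s]$ and have exponent $f$ on $x_s$.
\item Let $\mu_\up$ be Borel-least among the divisors of $\mu$ in $\Borel(M_{(e)}^{k-c})$, and put $\mu_\lw=\mu/(x_s^{ek+c}\mu_\up)$.
\end{itemize}
The list consists of the $k-c$ monomials $x_s^e\cdot\bs(M_{(e)},\mu_\up)$ followed by the $c$ monomials $x_s^{e+1}\cdot\bs(M_{(e+1)},\mu_\lw)$. If $c=0$, everything involving $e+1$ is omitted, here and in the proof of Lemma~\ref{lem:Sort}; in that case $\mu_\up=\mu/x_s^{ek}$ for reasons of degree.
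\end{definition}

\begin{definition}\label{def:Tmin}
Let $\mu\bt^{\bbeta}=\mu t_1^{\beta_1}\cdots t_r^{\beta_r}$, where $\mu\in\K[\x]$ is a monomial. For $i=1,\ldots,r$ in turn, let $\mu_i$ be Borel-least among the divisors of $\mu/(\mu_1\cdots\mu_{i-1})$ in $\Borel_{L_i}(M_i^{\beta_i})$. Put
\[
\bT^{\mu\bt^{\bbeta}}_{\min}=\frac{\mu}{\mu_1\cdots\mu_r}\ \prod_{i=1}^r\ \prod_{m\in\bs(M_i,\mu_i)}T_{mt_i},
\]
where the $i$th list has length $\beta_i$ and is computed in $\K[L_i]$.
\end{definition}

Both the greedy choices and the even distribution of $x_s$ follow from Lemma~\ref{lem:Exchange}. The two exchanges involved also occur in~\cite{DJ20}.

\begin{lemma}\label{lem:Greedy}
Let $U$ be a sink with image $\mu\bt^{\bbeta}$, and let $P_i$ be the product of the monomials in its rows of type $i$. For $1\le i\le r$, the monomial $\mu_i$ exists and equals $P_i$.
\end{lemma}
\begin{proof}
We have $\mu=P_1\cdots P_{r+1}$ and $P_i\in\Borel_{L_i}(M_i^{\beta_i})$. So it suffices to show that each $Q\in\Borel_{L_i}(M_i^{\beta_i})$ dividing $P_i\cdots P_{r+1}$ lies in $\Borel_{L_i}(P_i)$. If not, take the largest $j$ with $\sigma_j(Q)>\sigma_j(P_i)$. Then $\deg_jQ>\deg_jP_i$, so $x_j$ lies in $L_i$ and divides $m'$ for some row $(i',m')$ with $i'>i$. Since $\sigma_j(P_i)<\sigma_j(Q)\le\beta_i\sigma_j(M_i)$, some row $(i,m)$ has $\sigma_j(m)<\sigma_j(M_i)$. These two rows contradict Lemma~\ref{lem:Exchange}.
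\end{proof}

\begin{lemma}\label{lem:Sort}
Let $T_{m_1t_1}\cdots T_{m_kt_1}$ be a sink for the single ideal $\langle\Borel(M)\rangle$, with its rows listed in order, and put $\mu=m_1\cdots m_k$. Then $\bs(M,\mu)$ is defined and equals $(m_1,\ldots,m_k)$.
\end{lemma}
\begin{proof}
We induct on the number of variables dividing $\mu$. The claim is clear if there is at most one. Otherwise let $s,e,c$ be as in Definition~\ref{def:BS}. The exponents $\deg_sm_p=\sigma_s(m_p)$ increase weakly with $p$ and are at most $\sigma_s(M)$. If the last exceeded the first by two or more, Lemma~\ref{lem:Exchange} would apply to $m_1$, $m_k$ and $j=s$. So the first $k-c$ exponents equal $e$ and the other $c$ equal $e+1$.

For $f=e,e+1$, Lemma~\ref{lem:Borel}(1) shows that
\[
\{m\in\K[x_1,\ldots,x_{s-1}]:x_s^fm\in\Borel(M)\}=\Borel\Big(x_{s-1}^{\sigma_s(M)-f}\prod_{l<s}x_l^{\deg_lM}\Big).
\]
Hence $M_{(f)}$ exists and is the monomial in parentheses. Consider the $\mathsf{L}$-free pair of principal Borel ideals generated by $\Borel(M_{(e)})$ and $\Borel(M_{(e+1)})$. The substitution
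\[
T_{mt_1}\mapsto T_{x_s^emt_1},\qquad T_{mt_2}\mapsto T_{x_s^{e+1}mt_1}
\]
is injective and order preserving, and it carries quadrics of fiber type for the pair to quadrics of fiber type for $\langle\Borel(M)\rangle$. Therefore
\[
\prod_{p\le k-c}T_{(m_p/x_s^e)t_1}\cdot\prod_{p>k-c}T_{(m_p/x_s^{e+1})t_2}
\]
is a sink for the pair. By Lemma~\ref{lem:Greedy}, $\mu_\up$ exists and equals $\prod_{p\le k-c}(m_p/x_s^e)$. It follows that $\mu_\lw=\prod_{p>k-c}(m_p/x_s^{e+1})$. Each of the two displayed factors is a sink for its own ideal, and $\mu_\up$ and $\mu_\lw$ involve fewer variables than $\mu$. Induction finishes the proof.
\end{proof}

\begin{theorem}\label{thm:Sink}
Let $\calI$ be an $\mathsf{L}$-free collection of principal $L$-Borel ideals. If $\mu\bt^{\bbeta}$ lies in the image of $\phi$, then $\bT^{\mu\bt^{\bbeta}}_{\min}$ is defined and is the unique sink with image $\mu\bt^{\bbeta}$.
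\end{theorem}
\begin{proof}
Let $U$ be the sink given by Theorem~\ref{thm:GB}. By Lemma~\ref{lem:Greedy}, the monomials in its rows of type $i\le r$ have product $\mu_i$, so its last row carries $\mu/(\mu_1\cdots\mu_r)$. The $T$-factors of type $i$ form a sink for the single ideal $I_i$. By Lemma~\ref{lem:Sort}, applied in $\K[L_i]$, they are indexed by $\bs(M_i,\mu_i)$.
\end{proof}

\section{Concluding remarks and questions}\label{sec:Conclusion}

\begin{remark}
The proof of Theorem~\ref{thm:GB} shows that, of two tableaux in a fiber, the one with the smaller entry at the first discrepancy is never a sink. So the sink also has a non-recursive description. It is the tableau in its fiber that comes last in dictionary order when its columns are read from left to right, each from top to bottom.
\end{remark}

\begin{remark}
The quadrics of fiber type for one ideal come from symmetric exchanges in a polymatroid. The exchange property alone cannot yield Theorem~\ref{thm:GB}, since there are matroids whose toric ideals have no quadratic Gr\"obner basis~\cite{BCLLM26,DFMR26}. The extra property used in Lemma~\ref{lem:Exchange} is that the variable $x_h$ released by one row can replace $x_j$ in \emph{any} later row containing $x_j$. This is also the only place where $\mathsf{L}$-freeness enters.
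\end{remark}

\begin{question}
DiPasquale and Jabbar Nezhad ask whether the Rees algebra of a principal $Q$-Borel ideal~\cite{FMS13}, for an arbitrary poset $Q$ on $\x$, is defined by a quadratic Gr\"obner basis. For which posets $Q$ can the column comparison be carried out?
\end{question}

\end{document}
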